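# A short proof of the dismantlability–connectedness–mixing theorem for relational structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briceño, Bulatov, Dalmau and Larose proved that nine conditions on a finite relational structure $H$ and a subset $J\subseteq H$ are equivalent. The conditions concern the dismantling of $H^2$ and the connectedness and mixing of the spaces $\mathrm{Hom}(G,H)$. We give a short, self-contained proof of the full theorem. One interpolation formula gives both connectedness and mixing, and one extremal argument leads back to dismantlability. The proof also identifies the optimal uniform mixing gap.

## 1. Introduction

### Previous results

Brightwell and Winkler [2] characterized the dismantlable finite graphs $H$ by connectedness and mixing properties of the spaces $\mathrm{Hom}(G,H)$. Larose, Loten and Tardif [3] proved that a finite core relational structure has finite duality if and only if its square dismantles to its diagonal.

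Briceño, Bulatov, Dalmau and Larose [1, Theorem 3.6] extended the Brightwell–Winkler equivalences to all finite relational structures, relative to an arbitrary set $J$ of protected values. Their result is Theorem 1 below, and its case $J=\emptyset$ is [1, Theorem 3.2]. Their proof uses twelve lemmas (2.5, 2.8, 2.9 and 4.1–4.9), one of them imported from [3]. I know of no other proof of the full theorem.

### What is new

The contribution is a simpler proof of the same theorem, using no outside results. There are three changes.

1. **One formula gives both mixing and connectedness.** In [1, Lemmas 4.5–4.8], one constructs a special dismantling whose retractions preserve the diagonal, runs an induction over growing neighbourhoods in $\mathrm{Hom}(G,H^2)$, and then projects and patches the resulting maps. We instead take any $J$-walk $f_0,\dots,f_m$ between the two projections $H^2\to H$ and use the map $x\mapsto f_{t(x)}(\phi(x),\psi(x))$. The obstacle to connectedness for infinite $G$ is that $f_i(a,a)$ need not equal $a$. Identity (3) below removes this obstacle.

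2. **Dismantlability is derived only once.** In [1] it is derived three times, from three different hypotheses (Lemmas 4.3, 4.4 and 4.9). Our order of implications makes the first two derivations unnecessary. It also avoids the imported lemma that dismantling can be done greedily (Lemma 2.5).

3. **The remaining derivation needs no symmetry.** In [1] the square is dismantled symmetrically (Lemma 4.1), and mixing is applied twice in order to swap the coordinates. We fold in any order and apply mixing once, in one coordinate.

### Ideas taken from earlier work

The relation between folds and links, and the use of a distance function as a map to a link, come from [3, §§4.3 and 5]. Folding by an amount that depends on distance goes back to [2]. Poirier and Salo [4] use a homotopy between the two projections as a gluing device for subshifts.

Step 3 below is the pigeonhole argument of [1, Lemma 4.2], with a complete structure in place of a path, which removes an induction. Step 4 keeps two observations about domination from the proofs of [1, Lemmas 2.8 and 4.1], and its comparison with a diagonal element resembles [1, Lemma 5.7]. Everything we use is proved here.

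## 2. Definitions and statement

The definitions are those of [1]. All structures have the same relational signature $\tau$. We take $\tau$ to be finite until the end of Section 4, where this assumption is removed.

A structure and its universe are denoted by the same letter, and subsets carry the induced structure. A *tuple of $A$* is a member of one of its relations $R(A)$. A structure is *locally finite* if each element occurs in finitely many tuples. Products are defined coordinatewise, $\pi_1,\pi_2:H^2\to H$ are the projections, and $\Delta_S=\{(a,a):a\in S\}$. Two homomorphisms $\phi,\psi:G\to H$ give a homomorphism $(\phi,\psi):G\to H^2$.

**Dismantling.** An element $b$ *dominates* $a$ in $A$ if every relation of $A$ is closed under replacing one occurrence of $a$ in a tuple by $b$. By repetition, any set of occurrences may then be replaced. If also $b\ne a$, we call $a$ *dominated*. In that case the map $A\to A\setminus\{a\}$ that sends $a$ to $b$ and fixes everything else is a homomorphism, called a *fold*.

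We say that $A$ *dismantles to* $B$, and write $A\searrow B$, if a finite, possibly empty, sequence of folds leads from $A$ to $B$. The composite of these folds is a *retraction*, that is, a homomorphism $A\to B$ fixing $B$ pointwise.

**Walks.** A *walk* $w$ in $A$ consists of a starting element and a sequence of $|w|\ge 0$ consecutive steps. A step $(R,\mathbf a,i,j)$, where $\mathbf a\in R(A)$ and $i\neq j$, leads from $a_i$ to $a_j$. The distance between two elements or sets is the least length of a walk joining them, or $\infty$ if there is none.

The *forest of walks* $T=T_{H^2}$ has the walks in $H^2$ as its elements. Write $\rho(w)$ for the endpoint of $w$. The relation $R(T)$ has one tuple $(w_1,\dots,w_k)$ for each walk $w$, each $\mathbf u\in R(H^2)$ and each $i$ with $u_i=\rho(w)$. In this tuple $w_i=w$, and for $j\ne i$ the walk $w_j$ is $w$ followed by the step $(R,\mathbf u,i,j)$. Thus $\rho:T\to H^2$ is a homomorphism, and $\operatorname{dist}(w,w')\ge |w'|-|w|$ in $T$.

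**Graphs of homomorphisms.** Two maps $\phi,\psi:G\to H$ are *linked*, written $\phi\sim\psi$, if
$$(\gamma_1(x_1),\dots,\gamma_k(x_k))\in R(H)$$
for all $R\in\tau$, all $(x_1,\dots,x_k)\in R(G)$ and all $\gamma_1,\dots,\gamma_k\in\{\phi,\psi\}$.

The following reflexive graphs have vertex set $\mathrm{Hom}(G,H)$. In $L(G,H)$, adjacency is $\sim$. In $C_n(G,H)$, two homomorphisms are adjacent if they differ at no more than $n$ elements.

Let $F_n$ be the structure on $\{0,\dots,n\}$ in which every relation contains all tuples of its arity. Thus $F_1$ is the $1$-link of [1].

**Protected values.** Fix $J\subseteq H$. A map $\gamma$ *respects* $(\phi,\psi)$ if $\gamma(x)=a$ whenever $\phi(x)=\psi(x)=a\in J$. A *$J$-walk* from $\phi$ to $\psi$ in one of the graphs above is a walk all of whose vertices respect $(\phi,\psi)$. The graph is *$J$-connected* if any two homomorphisms that differ at finitely many elements are joined by a $J$-walk.

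For $V,W\subseteq G$, the space $\mathrm{Hom}(G,H)$ is *$(V,W)$-mixing with respect to $J$* if, for all $\phi,\psi\in\mathrm{Hom}(G,H)$, some homomorphism respects $(\phi,\psi)$, equals $\phi$ on $V$ and equals $\psi$ on $W$. It is *strongly $J$-irreducible with gap $g$* if this holds whenever $\operatorname{dist}(V,W)\ge g$.

**Theorem 1** (Briceño–Bulatov–Dalmau–Larose). *Let $H$ be a finite structure and let $J\subseteq H$. The following are equivalent.*

- **(A1)** *$H\searrow I$ for some $I\supseteq J$ such that $I^2\searrow\Delta_I$.*
- **(A2)** *$H^2\searrow K$ for some $K$ with $\Delta_J\subseteq K\subseteq\Delta_H$.*
- **(B1)** *$C_1(G,H)$ is $J$-connected for every locally finite $G$.*
- **(B2)** *There is $n\ge1$ such that $C_n(G,H)$ is $J$-connected for every finite $G$.*
- **(B3)** *$C_1(F_1\times H^2,H)$ is $J$-connected.*
- **(B4)** *$L(G,H)$ is $J$-connected for every finite $G$.*
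- **(B5)** *There is a $J$-walk from $\pi_1$ to $\pi_2$ in $L(H^2,H)$.*
- **(C1)** *There is $g\geq 0$ such that $\mathrm{Hom}(G,H)$ is strongly $J$-irreducible with gap $g$ for every $G$.*
- **(C2)** *There is $g\geq 0$ such that $\mathrm{Hom}(T,H)$ is $(\{x\},W)$-mixing with respect to $J$ for all $x\in T$ and $W\subseteq T$ with $\operatorname{dist}(x,W)\ge g$.*

## 3. The proof

We establish three cycles through (B5):
$$
\begin{aligned}
&\mathrm{B5}\Rightarrow\mathrm{C1}\Rightarrow\mathrm{C2}\Rightarrow\mathrm{A1}\Rightarrow\mathrm{A2}\Rightarrow\mathrm{B5},\\
&\mathrm{B5}\Rightarrow\mathrm{B1}\Rightarrow\mathrm{B2}\Rightarrow\mathrm{B4}\Rightarrow\mathrm{B5},\\
&\mathrm{B5}\Rightarrow\mathrm{B1}\Rightarrow\mathrm{B3}\Rightarrow\mathrm{B5}.
\end{aligned}
$$
The implications (C1)⇒(C2), (B1)⇒(B2), (B1)⇒(B3) and (B4)⇒(B5) only pass to special cases. The others follow in four steps.

### Step 1. (A1) ⇒ (A2) ⇒ (B5)

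If $b$ dominates $a$ in $A$, then $(b,y)$ dominates $(a,y)$ in every subset of $A\times B$ containing both. So a fold in one factor of a finite product can be carried out in the product, one $y$ at a time. Hence
$$H\searrow I\quad\text{implies}\quad H^2\searrow I\times H\searrow I^2. \tag{1}$$
In particular, (A1) implies (A2) with $K=\Delta_I$.

Now assume (A2), with folds $s_i:K_{i-1}\to K_i$, where $K_0=H^2$ and $K_\ell=K$. Put $r_0=\mathrm{id}$ and $r_i=s_i\circ r_{i-1}$. The map $r_{i-1}$ carries any tuple in $R(H^2)$ into $R(K_{i-1})$, and applying $s_i$ to any set of its entries keeps it there. So $r_{i-1}\sim r_i$ as maps $H^2\to H^2$.

Composing with a projection preserves $\sim$, and $\pi_1r_\ell=\pi_2r_\ell$ because $K\subseteq\Delta_H$. Therefore
$$\pi_1=\pi_1r_0\sim\dots\sim\pi_1r_\ell=\pi_2r_\ell\sim\dots\sim\pi_2r_0=\pi_2 .$$
Every $r_i$ fixes $\Delta_J\subseteq K$ pointwise, so this is a $J$-walk.

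### Step 2. (B5) ⇒ (C1) and (B5) ⇒ (B1)

Let $\pi_1=f_0\sim\dots\sim f_m=\pi_2$ be a $J$-walk, so that $f_i(a,a)=a$ for all $i$ and all $a\in J$.

Call $t:G\to\{0,\dots,m\}$ a *clock* if $|t(x)-t(y)|\le1$ whenever $x$ and $y$ occur in a common tuple. For a clock $t$ and $\phi,\psi\in\mathrm{Hom}(G,H)$, define
$$[\phi,\psi]_t(x)=f_{t(x)}\bigl(\phi(x),\psi(x)\bigr). \tag{2}$$
This map is a homomorphism. Indeed, $(\phi,\psi)$ carries each tuple in $R(G)$ into $R(H^2)$, and the maps then applied to its entries are a single $f_i$ or two consecutive ones, which are linked. Moreover, $[\phi,\psi]_t$ respects $(\phi,\psi)$, equals $\phi$ where $t=0$, and equals $\psi$ where $t=m$.

*Mixing.* If $\operatorname{dist}(V,W)\ge m$, then the clock $t(x)=\min\{m,\operatorname{dist}(x,V)\}$ is $0$ on $V$ and $m$ on $W$. So $[\phi,\psi]_t$ proves (C1) with gap $m$.

*Connectedness.* Let $G$ be locally finite, and suppose that $D=\{x:\phi(x)\ne\psi(x)\}$ is finite. Then the clock $t(x)=\max\{0,m-\operatorname{dist}(x,D)\}$ has finite support. Since $t=m$ on $D$ and $\phi=\psi$ off $D$,
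$$[\phi,\psi]_t=[\psi,\psi]_t. \tag{3}$$

Lowering a nonzero clock by $1$ at one element where it is largest gives another clock. Repeating this takes $t$ to $0$ in finitely many moves, and each move changes each side of (3) at no more than one element. We obtain two walks in $C_1(G,H)$ starting at the common map (3). One ends at $[\phi,\psi]_0=\phi$ and the other at $[\psi,\psi]_0=\psi$.

If $\phi(x)=\psi(x)=a\in J$, then every map on either walk takes the value $f_i(a,a)=a$ at $x$. So the two walks together form a $J$-walk from $\phi$ to $\psi$. This proves (B1).

### Step 3. (B2) ⇒ (B4) and (B3) ⇒ (B5)

Both implications follow from this claim: *if $G$ is finite and $C_n(F_n\times G,H)$ is $J$-connected, then so is $L(G,H)$.*

A homomorphism $h:F_n\times G\to H$ has $n+1$ *slices* $h(i,\cdot):G\to H$. Since the relations of $F_n$ contain all tuples, the slices are pairwise linked homomorphisms.

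Given $\phi,\psi\in\mathrm{Hom}(G,H)$, take a $J$-walk $h_0,\dots,h_s$ in $C_n(F_n\times G,H)$ from $(i,x)\mapsto\phi(x)$ to $(i,x)\mapsto\psi(x)$. All slices of all $h_j$ respect $(\phi,\psi)$. The maps $h_{j-1}$ and $h_j$ differ at no more than $n$ elements, so they have a common slice $\gamma_j$. Any two consecutive terms of
$$\phi,\gamma_1,\dots,\gamma_s,\psi$$
are slices of the same $h_j$. Hence this sequence is a $J$-walk in $L(G,H)$.

### Step 4. (C2) ⇒ (A1)

Starting from $H$, fold away elements outside $J$ for as long as possible, obtaining $I\supseteq J$. Starting from $I^2$, fold away elements outside $\Delta_I$ for as long as possible, obtaining $K\supseteq\Delta_I$. By (1) there is a retraction $r:H^2\to K$. We show that $K=\Delta_I$, which gives (A1).

Suppose that $(a,b)\in K$ with $a\ne b$. Let $x\in T$ be the walk of length $0$ at $(a,b)$, and write $\rho=(\phi,\psi)$. Apply (C2) to $\phi$, $\psi$ and $W=\{w:|w|\ge g\}$. We get a homomorphism $\gamma:T\to H$ such that $\gamma(x)=a$, and $\gamma(w)=\psi(w)$ whenever $|w|\ge g$ or $\rho(w)\in\Delta_J$. Consider the homomorphism
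$$\sigma=r\circ(\phi,\gamma):T\to K .$$

Call $w\in T$ *bad* if $\rho(w)\in K$ and $\sigma(w)\ne\rho(w)$. The walk $x$ is bad, since $\sigma(x)=r(a,a)=(a,a)$. If $\gamma(w)=\psi(w)$, then $\sigma(w)=r(\rho(w))$, so $w$ is not bad. Thus every bad walk has length less than $g$ and ends outside $\Delta_J$.

Choose a longest bad walk $w$. We claim that $\sigma(w)$ dominates $\rho(w)$ in $K$. Let $\mathbf u\in R(K)$ with $u_i=\rho(w)$, and let $(w_1,\dots,w_k)\in R(T)$ be the tuple determined by $w$, $\mathbf u$ and $i$. For $j\ne i$, the walk $w_j$ is longer than $w$ and ends at $u_j\in K$, so $\sigma(w_j)=u_j$. Hence the tuple $(\sigma(w_1),\dots,\sigma(w_k))\in R(K)$ is $\mathbf u$ with its $i$th entry replaced by $\sigma(w)$. This proves the claim.

By the choice of $K$, the dominated element $\rho(w)$ must be diagonal. So $\rho(w)=(c,c)$ with $c\in I\setminus J$. Write $\sigma(w)=(p,q)$. Every tuple $(c_1,\dots,c_k)\in R(I)$ gives a tuple $((c_1,c_1),\dots,(c_k,c_k))\in R(K)$. Replacing an entry $(c,c)$ by $(p,q)$ and projecting shows that both $p$ and $q$ dominate $c$ in $I$. At least one of them differs from $c$, so $c$ can be folded away. This contradicts the choice of $I$, and Theorem 1 is proved. ∎

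## 4. Complements

### The optimal gap

A dismantling as in (A2) with $\ell$ folds gives, by Steps 1 and 2, the gap $2\ell$. This recovers the bound in the proof of [1, Lemma 4.8]. In fact, formula (2) attains the best possible uniform gap.

**Proposition 2.** *Let $m\ge1$ be an integer. Then $\mathrm{Hom}(G,H)$ is strongly $J$-irreducible with gap $m$ for every $G$ if and only if $L(H^2,H)$ contains a $J$-walk of length $m$ from $\pi_1$ to $\pi_2$.*

*Proof.* Step 2 proves the "if" direction. For the converse, let $P$ be the $m$-link of [3]. Its universe is $\{0,\dots,m\}$, and each relation consists of all tuples whose entries differ pairwise by at most $1$.

In $G=P\times H^2$, the sets $V=\{0\}\times H^2$ and $W=\{m\}\times H^2$ are at distance at least $m$. Apply $(V,W)$-mixing to $(i,u)\mapsto\pi_1(u)$ and $(i,u)\mapsto\pi_2(u)$, obtaining $\gamma$. The slices $f_i=\gamma(i,\cdot)$ satisfy $f_0=\pi_1$, $f_m=\pi_2$ and $f_i(a,a)=a$ for $a\in J$. Consecutive slices are linked because $\{i-1,i\}\subseteq P$ is a copy of $F_1$. ∎

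### The greedy test

The folds in Step 4 were chosen arbitrarily. So the conditions of Theorem 1 can be tested by constructing any such $I$ and $K$ and checking whether $K=\Delta_I$. This recovers the test of [1, Remark 3.8], without the need to fold in symmetric pairs.

### Infinite signatures

Theorem 1 also holds when $\tau$ is infinite. Finiteness of $\tau$ was used only in (B1)⇒(B2) and (B1)⇒(B3), to know that a structure with finite universe is locally finite. The connectedness argument in Step 2 needs only that the clock has finite support, so it proves (B5)⇒(B2) and (B5)⇒(B3) directly. It remains to prove (B1)⇒(B5).

For each of the finitely many pairs of maps $H^2\to H$ that are not linked, choose a relation symbol witnessing this. Let $H_0$ be the reduct of $H$ to the chosen symbols. A map is a homomorphism exactly when it is linked to itself, so $L(H_0^2,H_0)=L(H^2,H)$.

If $H$ satisfies (B1), then so does $H_0$: interpret the remaining symbols in $G$ as empty relations. By the finite-signature case, $H_0$ satisfies (B5), and hence so does $H$.

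## References

[1] R. Briceño, A. Bulatov, V. Dalmau and B. Larose, *Dismantlability, connectedness, and mixing in relational structures*, J. Combin. Theory Ser. B 147 (2021), 37–70. Extended abstract in ICALP 2019, LIPIcs 132, 29:1–29:15. Statement numbers refer to arXiv:1901.04398.

[2] G. R. Brightwell and P. Winkler, *Gibbs measures and dismantlable graphs*, J. Combin. Theory Ser. B 78 (2000), 141–166.

[3] B. Larose, C. Loten and C. Tardif, *A characterisation of first-order constraint satisfaction problems*, Log. Methods Comput. Sci. 3 (4:6) (2007), 1–22. arXiv:0707.2562.

[4] L. Poirier and V. Salo, *Contractible subshifts*, arXiv:2401.16774 (2024).
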